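\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title{H\"older regularity of doubly nonlinear nonlocal quasilinear parabolic equations in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

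\begin{document}
\maketitle

\begin{abstract}
We consider locally bounded, sign-changing weak solutions of
\[
(|u|^{q-2}u)_t+\mathrm{P.V.}\int_{\RR^n}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\,dy=0,
\]
where $K$ is measurable, symmetric and comparable to $|x-y|^{-n-sp}$. For \emph{every} $p,q\in(1,\infty)$ and $s\in(0,1)$, we prove that $u$ is continuous if its tail is integrable in time, and locally H\"older continuous if the tail is integrable to some power larger than one. This removes the restrictions on the exponents in the work of Adimurthi--Modasiya and of Savchenko--Skrypnik--Yevgenieva. The phenomenon is nonlocal, since the corresponding local equation has bounded discontinuous solutions for some $p$ and $q$. The power $|u|^{q-2}u$ may be replaced by any quasisymmetric function $\beta(u)$, and these are exactly the nonlinearities for which a scale invariant H\"older estimate holds.
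\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the interior regularity of bounded, sign-changing solutions of
\begin{equation}\label{maineq}
\partial_t(|u|^{q-2}u)+\mathcal Lu=0,\qquad
\mathcal Lu(x,t):=\mathrm{P.V.}\int_{\RR^n}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\,dy,
\end{equation}
in $\Omega\times I$, where $\Omega\subset\RR^n$ is open, $n\ge1$, $I$ is an open interval, $p,q\in(1,\infty)$ and $s\in(0,1)$. The kernel is measurable and, for some $\Lambda\geq1$, satisfies
\begin{equation}\label{kernel}
\frac{1}{\Lambda|x-y|^{n+sp}}\le K(x,y,t)=K(y,x,t)\le\frac{\Lambda}{|x-y|^{n+sp}}\qquad\text{a.e.}
\end{equation}
The behaviour of $u$ at infinity is measured by
\[
\overline\T(t):=\int_{\RR^n}\frac{|u(y,t)|^{p-1}}{1+|y|^{n+sp}}\,dy .
\]
Our notion of solution (Definition \ref{defsol}) requires only $\overline\T\in L^1_\loc(I)$, which is what gives a meaning to the weak formulation. For $z_o=(x_o,t_o)$ we write $Q^\theta_\varrho(z_o):=B_\varrho(x_o)\times(t_o-\theta\varrho^{sp},t_o)$.

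\subsection{Main theorems}

The first theorem places no restriction on the exponents.

\begin{theorem}\label{thmpower}
Let $p,q\in(1,\infty)$ and $s\in(0,1)$, and let $u$ be a locally bounded weak solution of \eqref{maineq} in $\Omega\times I$. Then $u$ has a continuous representative in $\Omega\times I$. It is locally H\"older continuous if $\overline\T\in L^r_\loc(I)$ for some $r\in(1,\infty]$.

More precisely, there are $C\ge1$ and $\alpha\in(0,1)$, depending only on $\{n,p,q,s,\Lambda\}$, with the following property. Let $M>0$ and $\theta:=2^{2-p}M^{q-p}$, and suppose that $|u|\le M$ a.e.\ in $Q_R^\theta(z_o)\subset\Omega\times I$. Then for all $0<\varrho\le R$,
\begin{equation}\label{estpower}
\essosc_{Q^\theta_\varrho(z_o)}u\le CM\left[\Big(\frac\varrho R\Big)^\alpha+\frac1{M^{q-1}}\int_{t_o-\theta(\varrho R)^{sp/2}}^{t_o}\int_{\RR^n\setminus B_R(x_o)}\frac{|u(y,t)|^{p-1}}{|y-x_o|^{n+sp}}\,dy\,dt\right]^{\min\{1,\frac1{q-1}\}}.
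\end{equation}
If also $\mathrm{Tail}_\infty(u;Q_R^\theta(z_o))\le M$, then the right-hand side is at most $CM(\varrho/R)^{\alpha'}$, where $\alpha':=\min\{\alpha,\frac{sp}2\}\min\{1,\frac1{q-1}\}$.
\end{theorem}

We obtain this as a special case of a result for
\begin{equation}\label{betaeq}
\partial_t\beta(u)+\mathcal Lu=0,
\end{equation}
where $\beta$ is an increasing homeomorphism of $\RR$. Following \cite{BA}, $\beta$ is called \emph{$H$-quasisymmetric} if
\begin{equation}\label{qs}
\frac1H\le\frac{\beta(a+h)-\beta(a)}{\beta(a)-\beta(a-h)}\le H\qquad\text{for all }a\in\RR,\ h>0.
\end{equation}
Such a function need not be absolutely continuous. For a compact interval $J$ of length $|J|>0$, put
\begin{equation}\label{deftheta}
\theta(J):=\frac{|\beta(J)|}{|J|^{p-1}},\qquad
\T_J(x_o,R,t):=\int_{\RR^n\setminus B_R(x_o)}\frac{\dist(u(y,t),J)^{p-1}}{|y-x_o|^{n+sp}}\,dy .
\end{equation}

\begin{theorem}\label{thmbeta}
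Let $p\in(1,\infty)$ and $s\in(0,1)$, and let $\beta$ be $H$-quasisymmetric. There are $C\ge1$ and $\alpha\in(0,1)$, depending only on $\{n,p,s,\Lambda,H\}$, with the following property. Let $u$ be a locally bounded weak solution of \eqref{betaeq} in $\Omega\times I$, let $J$ be a compact interval and $\theta:=\theta(J)$, and suppose that $u\in J$ a.e.\ in $Q_R^\theta(z_o)\subset\Omega\times I$. Then for all $0<\varrho\le R$,
\begin{equation}\label{estbeta}
\essosc_{Q^\theta_\varrho(z_o)}\beta(u)\le C|\beta(J)|\Big(\frac\varrho R\Big)^\alpha+C\int_{t_o-\theta(\varrho R)^{sp/2}}^{t_o}\T_J(x_o,R,t)\,dt .
\end{equation}
Consequently $u$ has a continuous representative, which is locally H\"older continuous if $\overline\T\in L^r_\loc(I)$ for some $r>1$.
\end{theorem}

\begin{corollary}\label{liouville}
Let $\beta$ be quasisymmetric, for instance $\beta(u)=|u|^{q-2}u$ with $q>1$. Then every bounded weak solution of \eqref{betaeq} in $\RR^n\times(-\infty,t_o)$ is constant.
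\end{corollary}

The hypotheses on the tail and on $\beta$ are sharp in the following sense.

\begin{theorem}\label{thmsharp}
Let $p\in(1,\infty)$, $s\in(0,1)$ and $\Lambda>1$, and let $\beta$ be an increasing homeomorphism of $\RR$.
\begin{enumerate}[(a)]
\item If $\beta$ is quasisymmetric, then for some kernel satisfying \eqref{kernel} there is a locally bounded weak solution of \eqref{betaeq} that is not locally H\"older continuous. Thus $r=1$ does not suffice for H\"older continuity.
\item The function $\beta$ is quasisymmetric if and only if there are $C,\alpha>0$ such that
\begin{equation}\label{scaleinv}
\essosc_{Q_\varrho^{\theta(J)}(0,0)}u\le C|J|\varrho^\alpha\qquad\text{for all }0<\varrho\le1
\end{equation}
holds for every compact interval $J$, every kernel satisfying \eqref{kernel}, and every $u:\RR^n\times(-\infty,0)\to J$ that solves \eqref{betaeq} in $B_1\times(-\infty,0)$.
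\end{enumerate}
\end{theorem}

\subsection{On intrinsic scaling and the local equation}

DiBenedetto's method of intrinsic scaling \cite{DiB} compensates for the lack of homogeneity of an equation by adapting the cylinders to the oscillation of the solution. For sign-changing solutions of
\begin{equation}\label{localeq}
\partial_t(|u|^{q-2}u)-\Delta_pu=0,
\end{equation}
it gives H\"older continuity when $q=p$ \cite{BDL}, when $p>\max\{2,q\}$ \cite{BDLS}, and when $p<\min\{2,q\}$ \cite{LS}. In the mixed regimes $q<p<2$ and $q>p>2$, H\"older continuity up to the Barenblatt thresholds was proved by Ciani, Henriques, Savchenko, Skrypnik and Yevgenieva \cite{CHSSY} for nonnegative solutions, and by Skrypnik \cite{Sk} for signed ones. Cassanello, Henriques, Sch\"atzler and Liao \cite{CHSL} settled the critical cases and constructed bounded discontinuous solutions in the complementary ranges. So Theorem \ref{thmpower} has no analogue for \eqref{localeq}.

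\subsection{A brief history of the problem}

The table lists the ranges in which H\"older continuity of locally bounded solutions of \eqref{maineq} has been proved.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l}
Range & Reference\\ \hline
$q=2$ & Adimurthi--Prasad--Tewary \cite{APT}, Liao \cite{L1,L2}\\
$q=p$ & Adimurthi \cite{A}\\
$p=2$ & Kim--Lee--Prasad \cite{KLP}, Z.~Li \cite{ZLi}\\
$p>2$, $q<p$ & Q.~Li \cite{QLi}\\
$\max\{p,q,2\}<\min\{q,2\}+\frac{p-1}{1+n/(sp)}$ & Adimurthi--Modasiya \cite{AM}\\
$q<p$, $\frac{2n}{n+s}<p<2$, $sp<n$ & Savchenko--Skrypnik--Yevgenieva \cite{SSY}\\
$2<p<q<\frac{p(n-s)}{n-sp}$, $sp<n$ & Savchenko--Skrypnik--Yevgenieva \cite{SSY}
\end{tabular}
\end{center}

The closest works are \cite{AM} and \cite{SSY}. The first entered the mixed regimes by means of a new intrinsic scaling, under the assumption $\overline\T\in L^\infty$. The second reached the fractional Barenblatt thresholds by means of integral Harnack inequalities. Both indicate that their tools also apply when $p<\min\{2,q\}$. Tails that are merely integrable in time were treated by Kassmann and Weidner \cite{KW} for linear equations, and then in \cite{L2,ZLi,SSY}, where moduli of continuity of the type \eqref{estpower} appear.

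To our knowledge, not even continuity was known in the regions
\[
q<p\le\frac{2n}{n+s}\qquad\text{and}\qquad p>2,\quad sp<n,\quad q\ge\frac{p(n-s)}{n-sp},
\]
which are the fractional counterparts of the ranges where \eqref{localeq} loses regularity. Theorem \ref{thmpower} covers these and all other cases with one proof. As in the works above, local boundedness is an assumption.

\subsection{Our approach to proving H\"older regularity}

\begin{enumerate}[(i)]
\item The nonlocal energy estimate contains a ``good term'' which couples points where $u$ is large to points where it is small. It goes back to \cite{CCV,Coz}, and its role in propagating positivity is stressed by Liao \cite{L3}. We use it as an \emph{absorption term of order one}. Suppose $0\le u\le1$ and $u\le\frac12$ on a fixed portion of a cylinder of height $\delta$. Then the supremum of $\beta(u)$ is pushed down by an amount comparable to $\delta$. The losses caused by localisation are of order $\delta\ve^{p-1}$, where $\ve$ is the depth of the truncation, and $\ve\to0$ as $\delta\to0$. On a short cylinder the De Giorgi iteration therefore converges without any smallness assumption on the level sets, whatever $p$ and $q$ are.

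\item To exploit this, we let the truncation level solve an ordinary differential equation, in which the good term lowers the level and the tail raises it. Barriers driven in this way by the measure of a level set were used by Silvestre \cite{S2} for viscosity solutions, and levels that absorb the tail come from \cite{KW,L2}. Our levels move in the variable $\beta(u)$. A truncation of $\beta(u)$ need not be an admissible test function, so we truncate piecewise affine approximations of $\beta$, refined at each step of the iteration.

\item The superlinear gain in the iteration also comes from the good term, through the elementary bound $\int_{A^c}|x-y|^{-n-sp}dy\gtrsim|A|^{-sp/n}$ used by Savin and Valdinoci \cite{SV}. We need no embedding theorem and no propagation of measure information in time.

\item Powers are not preserved by affine changes of $u$, but the class \eqref{qs} is. Working in this class removes the usual distinction between the cases `near zero' and `away from zero'.
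\end{enumerate}

If $K$ is normalised with the factor $1-s$, the absorption in (i) is proportional to $1-s$, and our constants degenerate as $s\to1$. In view of \cite{CHSL}, this is to be expected of any result valid for all $p$ and $q$.

\subsection{Notations}

\begin{enumerate}[label=(\textbf{N\arabic*})]
\item We write $B_\varrho:=B_\varrho(0)$, $a_+:=\max\{a,0\}$ and $\phi_p(a):=|a|^{p-2}a$. Lebesgue measure is denoted by $|\cdot|$.
\item The \emph{data} are $\{n,p,s,\Lambda,H\}$. The letters $C,c$ denote positive constants that depend only on the data and may change from line to line.
\item The letter $J$ always denotes a compact interval of positive length.
\item For $Q=B_R(x_o)\times(t_1,t_2)$ we put
\[
\mathrm{Tail}_\infty(u;Q):=\esssup_{t_1<t<t_2}\left(R^{sp}\int_{\RR^n\setminus B_R(x_o)}\frac{|u(y,t)|^{p-1}}{|y-x_o|^{n+sp}}\,dy\right)^{\frac1{p-1}}.
\]
\end{enumerate}

\subsection{Function spaces and definitions}

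The space $W^{s,p}(\Omega)$ consists of those $v\in L^p(\Omega)$ for which $|v(x)-v(y)|^p|x-y|^{-n-sp}$ is integrable over $\Omega\times\Omega$. We write
\[
\mcE_t(u,\varphi):=\frac12\iint_{\RR^n\times\RR^n}\phi_p\big(u(x,t)-u(y,t)\big)\big(\varphi(x,t)-\varphi(y,t)\big)K(x,y,t)\,dx\,dy .
\]

\begin{definition}\label{defsol}
A measurable $u:\RR^n\times I\to\RR$ is a \emph{locally bounded weak solution} of \eqref{betaeq} in $\Omega\times I$ if
\[
u\in L^\infty_\loc(\Omega\times I)\cap L^p_\loc(I;W^{s,p}_\loc(\Omega)),\qquad\overline\T\in L^1_\loc(I),
\]
and
\begin{equation}\label{weak}
-\int_I\int_\Omega\beta(u)\,\partial_t\varphi\,dx\,dt+\int_I\mcE_t(u,\varphi)\,dt=0
\end{equation}
for every bounded $\varphi\in L^p(I;W^{s,p}(\RR^n))$ with compact support in $\Omega\times I$ and bounded $\partial_t\varphi$.
\end{definition}

No continuity in time is assumed. The locally bounded solutions considered in \cite{AM,SSY} satisfy this definition, after a constant factor is absorbed into $K$.

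\subsection{Auxiliary results}

We begin with two standard facts about \eqref{qs}.

\begin{lemma}\label{lemqs}
\begin{enumerate}[(a)]
\item If $\beta$ is $H$-quasisymmetric, there are $\kappa\in(0,1]$ and $C_H\ge1$, depending only on $H$, such that for all intervals $J'\subset J$,
\begin{equation}\label{doubling}
\frac1{C_H}\left(\frac{|J'|}{|J|}\right)^{1/\kappa}\le\frac{|\beta(J')|}{|\beta(J)|}\le C_H\left(\frac{|J'|}{|J|}\right)^{\kappa}.
\end{equation}
\item For every $q>1$, the function $\beta(a)=|a|^{q-2}a$ is $H$-quasisymmetric with $H=H(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{qs}, the image of each half of an interval takes up a fraction between $\frac1{1+H}$ and $\frac H{1+H}$ of the image of the interval. Let $2^{-m-1}<|J'|/|J|\le2^{-m}$. Then $J'$ is covered by two dyadic subintervals of $J$ of generation $m$, and it contains one of generation $m+2$. Hence
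\[
(1+H)^{-m-2}\le\frac{|\beta(J')|}{|\beta(J)|}\le2\Big(\frac H{1+H}\Big)^m .
\]
Choose $\kappa\in(0,1]$ with $\frac H{1+H}\le2^{-\kappa}$ and $1+H\le2^{1/\kappa}$, and take $C_H=(1+H)^2\geq4$.

(b) By homogeneity, the quotient in \eqref{qs} depends only on $a/h$. It is a positive continuous function of $a/h$ and tends to $1$ at $\pm\infty$.
\end{proof}

The next lemma is the usual one on geometric convergence, see \cite[Chapter I, Lemma 4.1]{DiB}.

\begin{lemma}\label{geo}
Let $A,\vartheta>0$ and $b>1$. If $X_j\ge0$, $X_{j+1}\le Ab^jX_j^{1+\vartheta}$ for all $j\ge0$, and $AX_0^\vartheta\le b^{-1/\vartheta}$, then $X_j\to0$.
\end{lemma}

\begin{proof}
Induction gives $X_j\le b^{-j/\vartheta}X_0$.
\end{proof}

\section{Preliminary estimates}

\subsection{Energy estimate}

Let $\gamma:\RR\to\RR$ be an increasing bi-Lipschitz homeomorphism. Put $G:=\gamma\circ\beta^{-1}$ and
\[
\Psi(\xi,l):=\int_{-\infty}^{\xi}(G(r)-l)_+\,dr .
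\]
Then $\Psi\in C^1(\RR^2)$ is convex in $\xi$, and
\[
\partial_\xi\Psi=(G(\xi)-l)_+,\qquad\partial_l\Psi=-(\xi-G^{-1}(l))_+ .
\]
The following inequality is proved by the convexity argument of Alt and Luckhaus \cite{AL}.

\begin{proposition}\label{energy}
Let $u$ be a locally bounded weak solution of \eqref{betaeq} in $B_4\times I$. Let $l:I\to\RR$ be absolutely continuous, and let $0\le\zeta\in C^1_c(B_4)$. With $k(t):=\gamma^{-1}(l(t))$, define
\[
F:=(\gamma(u)-l(t))_+,\qquad W:=(\beta(u)-\beta(k(t)))_+,\qquad Y(t):=\int_{B_4}\Psi(\beta(u),l(t))\,\zeta^p\,dx .
\]
Then, in the sense of distributions on $I$,
\begin{equation}\label{energyineq}
Y'(t)+\mcE_t(u,F\zeta^p)+l'(t)\int_{B_4}W\zeta^p\,dx\le0 .
\end{equation}
\end{proposition}

\begin{proof}
Write $w:=\beta(u)$, so that $F=\partial_\xi\Psi(w,l)$ and $W=-\partial_l\Psi(w,l)$. Let $0\le\chi\in C_c^\infty(I)$ and $\varphi:=\chi F\zeta^p$. Since $\gamma$ is Lipschitz, $\varphi$ is bounded and lies in $L^p(I;W^{s,p}(\RR^n))$. For small $\sigma>0$, the average $\varphi_\sigma(x,t):=\frac1\sigma\int_t^{t+\sigma}\varphi(x,t')\,dt'$ is admissible in \eqref{weak}. By convexity,
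\begin{align*}
-\iint w\,\partial_t\varphi_\sigma\,dx\,dt&=\iint\frac{w(t)-w(t-\sigma)}\sigma\,\varphi(t)\,dx\,dt\\
&\ge\iint\chi(t)\zeta^p\,\frac{\Psi(w(t),l(t))-\Psi(w(t-\sigma),l(t))}\sigma\,dx\,dt\\
&=\int\frac{\chi(t)-\chi(t+\sigma)}\sigma\,Y(t)\,dt
-\iint\chi(t+\sigma)\zeta^p\,\frac{\Psi(w(t),l(t+\sigma))-\Psi(w(t),l(t))}\sigma\,dx\,dt .
\end{align*}
The difference quotients of $l$ converge to $l'$ in $L^1_\loc$, and $\partial_l\Psi$ is uniformly continuous on bounded sets. So the last line tends to $-\int\chi'Y\,dt+\iint\chi\,l'\,W\zeta^p\,dx\,dt$ as $\sigma\to0$.

Next choose a ball $B$ with $\spt\zeta\subset B\Subset B_4$. The part of $\int\mcE_t(u,\varphi_\sigma)\,dt$ over $B\times B$ converges, because $\varphi_\sigma\to\varphi$ in $L^p(I;W^{s,p}(B))$. The remaining part equals $\iint\varphi_\sigma Z\,dx\,dt$, where
\[
Z(x,t):=\int_{\RR^n\setminus B}\phi_p(u(x,t)-u(y,t))K(x,y,t)\,dy .
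\]
For $x\in\spt\zeta$ and $t$ near $\spt\chi$, $|Z|$ is bounded by a multiple of $1+\overline\T(t)$. As $\varphi_\sigma\to\varphi$ boundedly and a.e., this part converges too. Letting $\sigma\to0$ in \eqref{weak} proves \eqref{energyineq}.
\end{proof}

\subsection{An algebraic inequality}

\begin{lemma}\label{alg}
Let $h,\ve>0$, $N\ge1$ and $\zeta_1,\zeta_2\ge0$. Suppose that $0\le D\le\ve$, $0\le F_2\le h$ and $F_1-F_2\ge\frac h{N\ve}D$. Then
\[
D^{p-1}\big(F_1\zeta_1^p-F_2\zeta_2^p\big)\ge-C(p)\,h\,(N\ve)^{p-1}|\zeta_1-\zeta_2|^p .
\]
\end{lemma}

\begin{proof}
With $d:=|\zeta_1-\zeta_2|$ we have $\zeta_2^p-\zeta_1^p\le C(\zeta_1^{p-1}d+d^p)$. Since $F_1\zeta_1^p-F_2\zeta_2^p=(F_1-F_2)\zeta_1^p-F_2(\zeta_2^p-\zeta_1^p)$, the left-hand side is at least
\[
h\left[\frac{(D\zeta_1)^p}{N\ve}-C(D\zeta_1)^{p-1}d-C\ve^{p-1}d^p\right].
\]
By Young's inequality, $C(D\zeta_1)^{p-1}d\le\frac{(D\zeta_1)^p}{N\ve}+C'(N\ve)^{p-1}d^p$.
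\end{proof}

\subsection{Rescaling}

\begin{lemma}\label{scaling}
Let $u$ be a locally bounded weak solution of \eqref{betaeq}, where $\beta$ is $H$-quasisymmetric. For $J=[\mu,\mu+\omega]$, $\theta=\theta(J)$ and $\varrho>0$, define
\[
v(x,t):=\frac{u(x_o+\varrho x,\,t_o+\theta\varrho^{sp}t)-\mu}{\omega},\qquad\tilde\beta(a):=\frac{\beta(\mu+\omega a)-\beta(\mu)}{|\beta(J)|}.
\]
Then $\tilde\beta$ is $H$-quasisymmetric, $\tilde\beta(0)=0$ and $\tilde\beta(1)=1$. In the rescaled domain, $v$ solves \eqref{betaeq} with $\tilde\beta$ and with a kernel satisfying \eqref{kernel}. For all $r,S>0$,
\[
\int_{-S}^0\int_{\RR^n\setminus B_r}\frac{\dist(v,[0,1])^{p-1}}{|y|^{n+sp}}\,dy\,dt=\frac1{|\beta(J)|}\int_{t_o-\theta\varrho^{sp}S}^{t_o}\T_J(x_o,r\varrho,t)\,dt .
\]
The same statements hold for $1-v$, with the nonlinearity $a\mapsto1-\tilde\beta(1-a)$.
\end{lemma}

\begin{proof}
Change variables, using $\theta\omega^{p-1}=|\beta(J)|$. The new kernel is $\varrho^{n+sp}K(x_o+\varrho x,x_o+\varrho y,t_o+\theta\varrho^{sp}t)$.
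\end{proof}

\section{De Giorgi iteration with moving levels}\label{secDG}

\subsection{Defining the constants}

In this section $\beta$ is $H$-quasisymmetric with $\beta(0)=0$ and $\beta(1)=1$. Fix
\[
c_o:=\tfrac12\,4^{1-p}\,3^{-n-sp}\Lambda^{-1}|B_1|,\qquad C_o:=2^{n+sp+p}\Lambda .
\]
For $\delta\in(0,1)$, to be chosen in Proposition \ref{DG}, put
\[
h:=c_o\delta,\qquad\tau:=\frac h{16C_o},\qquad\ve:=1-\beta^{-1}(1-h).
\]
We take $\delta$ so small that $(C_Hh)^\kappa\le\frac14$. Then \eqref{doubling} gives
\begin{equation}\label{epssmall}
\ve\le(C_Hh)^\kappa\le\tfrac14 .
\end{equation}
The constants denoted by $C$, $c$, $C_1$ and $b$ below do not depend on $\delta$.

Let $u$ be a locally bounded weak solution of \eqref{betaeq} in $B_4\times(-\delta,0)$, and set
\[
\nu(t):=\frac{|\{u(\cdot,t)\le\frac12\}\cap B_1|}{|B_1|},\qquad f(t):=\T_{[0,1]}(0,4,t).
\]
We assume throughout the section that
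\begin{equation}\label{standing}
0\le u\le1\quad\text{a.e.\ in }B_4\times(-\delta,0),\qquad\int_{-\delta}^0f(t)\,dt\le\tau .
\end{equation}
The moving level is
\begin{equation}\label{level}
\ell(t):=1+\frac h{16}-c_o\int_{-\delta}^t\nu(t')\,dt'+C_o\int_{-\delta}^tf(t')\,dt' .
\end{equation}
It satisfies
\begin{equation}\label{levelprop}
\ell(-\delta)>1,\qquad\ell>1-h,\qquad\int_{-\delta}^0|\ell'|\,dt\le2h .
\end{equation}
For $j=0,1,\dots$, define
\begin{gather*}
r_j:=1+2^{-j},\qquad\ell_j(t):=\ell(t)+\frac h{16}(1-2^{-j}),\\
A_j(t):=\{x\in B_{r_j}:\beta(u(x,t))>\ell_j(t)\},\qquad X_j:=\esssup_{-\delta<t<0}|A_j(t)| .
\end{gather*}

\subsection{Measure shrinking lemma}

\begin{lemma}\label{shrink}
There are $C_1,b>1$, depending only on the data, such that for all $j\ge0$,
\[
X_{j+1}\le C_1b^j\min\big\{\ve^{\frac{p-1}p},\,X_j^{\frac sn}\big\}\,X_j .
\]
\end{lemma}

\begin{proof}
Since $A_{j+1}(t)\subset A_j(t)$, we may assume $X_j>0$.

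\medskip\noindent\textbf{Step 1: The test function.}
Put $g:=2^{-j-6}h$ and $l(t):=\ell_j(t)+g$, so that $\ell_{j+1}=l+g$. Let $N\ge2^{j+7}$ be an integer, to be chosen in Step 4. Then $h/N\le g/2$.

On $[1-\ve,1]$, let $\gamma$ be the piecewise affine interpolant of $\beta$ at the nodes $\beta^{-1}(1-h+ih/N)$, $i=0,\dots,N$. Extend it to $\RR$ with slope one. Then $\gamma$ is increasing and bi-Lipschitz, and
\begin{equation}\label{gamma}
|\gamma-\beta|\le\frac hN\quad\text{and}\quad\gamma'\ge\frac h{N\ve}\qquad\text{on }[1-\ve,1].
\end{equation}
The Lipschitz constant of $\gamma$ will not enter the estimates. Choose $\zeta\in C_c^1(B_{r_j-2^{-j-2}})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{r_{j+1}}$ and $|\nabla\zeta|\le C2^j$.

Let $k,F,W,Y$ be as in Proposition \ref{energy}, and put $P(t):=\{x\in B_4:u(x,t)>k(t)\}$. In $B_4$, the functions $F$ and $W$ vanish outside $P(t)$. Since $l>1-h=\gamma(1-\ve)$, on $P(t)$ we have $1-\ve<k(t)<u\le1$. Together with \eqref{gamma}, this gives on $P(t)$
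\begin{equation}\label{onP}
0<F,W\le h,\qquad|F-W|\le\frac{2h}N,\qquad\beta(u)>\ell_j(t)+\frac g2 .
\end{equation}
In particular,
\begin{equation}\label{PinA}
P(t)\cap B_{r_j}\subset A_j(t).
\end{equation}

\medskip\noindent\textbf{Step 2: The nonlocal term.}
Fix a time $t$ outside a null set and omit it from the notation. By the symmetry of $K$, we have $\mcE_t(u,F\zeta^p)=\mathbf I+\mathbf{II}+\mathbf{III}$, where
\begin{align*}
\mathbf I&:=\frac12\iint_{P\times P}\phi_p(u(x)-u(y))\big(F\zeta^p(x)-F\zeta^p(y)\big)K\,dx\,dy,\\
\mathbf{II}&:=\int_PF\zeta^p(x)\int_{B_4\setminus P}(u(x)-u(y))^{p-1}K\,dy\,dx,\\
\mathbf{III}&:=\int_PF\zeta^p(x)\int_{\RR^n\setminus B_4}\phi_p(u(x)-u(y))K\,dy\,dx .
\end{align*}

\begin{description}[leftmargin=0pt]
\item[Estimate for $\mathbf I$:] Let $x,y\in P$, say with $u(x)\ge u(y)$. By \eqref{gamma} and \eqref{onP}, Lemma \ref{alg} applies with $D=u(x)-u(y)$, $F_1=F(x)$ and $F_2=F(y)$. If $\zeta(x)\ne\zeta(y)$, then one of the two points lies in $P\cap\spt\zeta\subset A_j$. Hence
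\begin{equation}\label{estI}
\mathbf I\ge-Ch(N\ve)^{p-1}\int_{A_j}\int_{B_4}\frac{|\zeta(x)-\zeta(y)|^p}{|x-y|^{n+sp}}\,dy\,dx\ge-C2^{jp}h(N\ve)^{p-1}X_j .
\end{equation}

\item[Estimate for $\mathbf{II}$:] Fix $x\in P\cap\spt\zeta$. The inner integrand is nonnegative, and we bound the inner integral from below in two ways.

First, $u(x)>1-\ve\ge\frac34$. Every $y\in B_1$ with $u(y)\le\frac12$ lies outside $P$ and satisfies $|x-y|\le3$. So the inner integral is at least $2c_o\nu(t)$.

Second, define $\varrho_j$ by $|B_{\varrho_j}|=2X_j$, and suppose that $\varrho_j\le2^{-j-2}$. Then $B_{\varrho_j}(x)\subset B_{r_j}$. The set $B_{\varrho_j}(x)\setminus A_j$ has measure at least $X_j$, and it is disjoint from $P$ by \eqref{PinA}. For $y$ in this set, \eqref{onP} gives
\[
\beta(u(y))\le\ell_j<\ell_j+\tfrac g2<\beta(u(x))\le1 .
\]
Thus $J':=\beta^{-1}([\ell_j,\ell_j+\frac g2])$ is contained both in $[u(y),u(x)]$ and in $J:=[1-\ve,1]$. Since $|\beta(J')|/|\beta(J)|=2^{-j-7}$, the upper bound in \eqref{doubling} yields
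\[
u(x)-u(y)\ge|J'|\ge\ve\,\big(2^{-j-7}/C_H\big)^{1/\kappa}.
\]
So the inner integral is at least $\Lambda^{-1}|J'|^{p-1}X_j\varrho_j^{-n-sp}\ge2\Gamma$, where, for a suitable $c$,
\[
\Gamma:=c\,2^{-j(p-1)/\kappa}\,\ve^{p-1}X_j^{-sp/n}.
\]
If $\varrho_j>2^{-j-2}$, we put $\Gamma:=0$ instead. Note that $\Gamma$ does not depend on $t$ or $N$. Averaging the two bounds gives
\begin{equation}\label{estII}
\mathbf{II}\ge\big(c_o\nu(t)+\Gamma\big)\int F\zeta^p\,dx .
\end{equation}

\item[Estimate for $\mathbf{III}$:] For $x\in P\cap\spt\zeta$ and $|y|\ge4$, we have $|x-y|\ge|y|/2$ and
\[
\phi_p(u(x)-u(y))\ge-\big((u(y)-1)_++\ve\big)^{p-1}\ge-2^p\big((u(y)-1)_+^{p-1}+\ve^{p-1}\big).
\]
Since $\int F\zeta^p\,dx\le hX_j$, it follows that
\begin{equation}\label{estIII}
\mathbf{III}\ge-C_of(t)\int F\zeta^p\,dx-Ch\ve^{p-1}X_j .
\end{equation}
\end{description}

We add \eqref{estI}, \eqref{estII} and \eqref{estIII}, and recall that $l'=\ell'=-c_o\nu+C_of$. This gives
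\begin{equation}\label{estE}
\mcE_t(u,F\zeta^p)\ge(\Gamma-\ell'(t))\int F\zeta^p\,dx-C2^{jp}h(N\ve)^{p-1}X_j .
\end{equation}

\medskip\noindent\textbf{Step 3: A differential inequality.}
Insert \eqref{estE} into \eqref{energyineq}. The terms containing $\ell'$ cancel up to $\ell'\int(F-W)\zeta^p\,dx$, whose modulus is at most $\frac{2h}N|\ell'|X_j$ by \eqref{onP} and \eqref{PinA}. Moreover $0\le\Psi(\beta(u),l)\le FW\le hF$, so that $Y\le h\int F\zeta^p\,dx$. Therefore
\[
Y'+\frac\Gamma hY\le\left(\frac{2h}N|\ell'|+C2^{jp}h(N\ve)^{p-1}\right)X_j
\]
in the sense of distributions on $(-\delta,0)$. As $l(-\delta)>1\geq\gamma(u)$ in $B_4$, the function $Y$ vanishes near $t=-\delta$. We multiply by $e^{\Gamma t/h}$, integrate, and use \eqref{levelprop} and $\delta=h/c_o$. For a.e.\ $t$ we obtain
\begin{equation}\label{Yupper}
Y(t)\le h^2\left(\frac4N+C2^{jp}(N\ve)^{p-1}\min\Big\{\frac1{c_o},\frac1\Gamma\Big\}\right)X_j,
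\end{equation}
with the convention $1/0=\infty$.

On $A_{j+1}(t)$ we have $\zeta=1$ and $l+g<\beta(u)\le1$. By \eqref{gamma}, $G(r)\ge r-\frac g2$ for $r\in[1-h,1]$. Hence on $A_{j+1}(t)$,
\[
\Psi(\beta(u),l)\ge\int_{l+g/2}^{l+g}\Big(r-\frac g2-l\Big)\,dr=\frac{g^2}8=2^{-2j-15}h^2,
\]
and so
\begin{equation}\label{Ylower}
|A_{j+1}(t)|\le2^{2j+15}h^{-2}\,Y(t).
\end{equation}

\medskip\noindent\textbf{Step 4: The choice of $N$.}
Put $m_j:=\min\{\ve^{p-1},X_j^{sp/n}\}\in(0,1]$. If $\varrho_j\le2^{-j-2}$, then $\ve^{p-1}/\Gamma=C2^{j(p-1)/\kappa}X_j^{sp/n}$. Otherwise $\ve^{p-1}\le1\le C2^{jsp}X_j^{sp/n}$. In both cases
\[
\ve^{p-1}\min\Big\{\frac1{c_o},\frac1\Gamma\Big\}\le C2^{jp/\kappa}\,m_j .
\]
Now \eqref{Yupper} and \eqref{Ylower} give
\[
X_{j+1}\le C\,2^{j(2+p+p/\kappa)}\left(\frac1N+N^{p-1}m_j\right)X_j .
\]
Take $N:=\lceil2^{j+7}m_j^{-1/p}\rceil$. The bracket is then at most $C2^{j(p-1)}m_j^{1/p}$, which proves the lemma.
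\end{proof}

\subsection{De Giorgi iteration}

\begin{proposition}\label{DG}
There are $\delta\in(0,1)$ and $\eta_o\in(0,\frac12]$, depending only on the data, such that the following holds with $\tau=c_o\delta/(16C_o)$. If $u$ satisfies \eqref{standing} and
\begin{equation}\label{half}
\Big|\big\{u\le\tfrac12\big\}\cap\big(B_1\times(-\delta,-\tfrac\delta2)\big)\Big|\ge\tfrac12\Big|B_1\times(-\delta,-\tfrac\delta2)\Big|,
\end{equation}
then $u\le1-\eta_o$ a.e.\ in $B_1\times(-\frac\delta2,0)$.
\end{proposition}

\begin{proof}
Bound the minimum in Lemma \ref{shrink} by the geometric mean and use \eqref{epssmall}:
\[
X_{j+1}\le C_1(C_Hc_o\delta)^{\frac{\kappa(p-1)}{2p}}\,b^j\,X_j^{1+\frac s{2n}} .
\]
Trivially $X_0\le|B_2|$. We can therefore fix $\delta$, in terms of the data only, so small that Lemma \ref{geo} applies with $\vartheta=\frac s{2n}$. Then $X_j\to0$, which means that
\[
\beta(u(x,t))\le\ell(t)+\frac h{16}\qquad\text{for a.e.\ }(x,t)\in B_1\times(-\delta,0).
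\]
By \eqref{half}, $\int_{-\delta}^{-\delta/2}\nu\,dt\ge\delta/4$. Hence for $t>-\delta/2$, \eqref{level} and \eqref{standing} give
\[
\ell(t)+\frac h{16}\le1+\frac h{16}-\frac h4+\frac h{16}+\frac h{16}=1-\frac h{16}.
\]
By \eqref{doubling}, $\beta^{-1}(1-\frac h{16})\le1-\eta_o$ with $\eta_o:=(h/(16C_H))^{1/\kappa}$.
\end{proof}

\section{Reduction of oscillation}

From now on $\beta$ is any $H$-quasisymmetric function, and $\delta,\tau,\eta_o$ are the constants of Proposition \ref{DG}.

\begin{proposition}\label{redosc}
Let $J$ be a compact interval, $R>0$ and $S:=\theta(J)R^{sp}$. Let $u$ be a locally bounded weak solution of \eqref{betaeq} in $B_R\times(-S,0)$ with $u\in J$ a.e.\ there, and suppose that
\[
\int_{-S}^0\T_J(0,R,t)\,dt\le\tau|\beta(J)| .
\]
Then for every $\eta\in(0,\eta_o]$ there is an interval $J'\subset J$ of length $(1-\eta)|J|$, with an endpoint in common with $J$, such that
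\[
u\in J'\qquad\text{a.e.\ in }B_{R/4}\times\big(-\tfrac12\delta4^{-sp}S,0\big).
\]
\end{proposition}

\begin{proof}
Define $v$ as in Lemma \ref{scaling}, with $\varrho=R/4$ and $z_o=(0,0)$. Both $v$ and $1-v$ satisfy \eqref{standing}, and at least one of them satisfies \eqref{half}. Apply Proposition \ref{DG} to that one and scale back.
\end{proof}

\section{Completing the proof of H\"older regularity}

\subsection{Proof of Theorem \ref{thmbeta}}

By Lemma \ref{scaling}, to prove \eqref{estbeta} we may assume $z_o=(0,0)$, $R=1$ and $J=\beta(J)=[0,1]$, so that $\theta=1$. Write $\T(t):=\T_{[0,1]}(0,1,t)$.

\medskip\noindent\textbf{Step 1: The constants.}
Fix $\lambda\in(0,\frac14]$, depending only on the data, such that
\begin{equation}\label{lambda}
\lambda^{\frac{sp}4}\le\min\Big\{2^{1-p},\frac1{1+H}\Big\},\qquad\lambda^{\frac{3sp}4}\le\tfrac12\delta4^{-sp}.
\end{equation}
As in \cite{S1}, the contribution of the earlier scales to the tail will be controlled by the series
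\[
\Sigma(\eta):=\sum_{i=1}^\infty\big((1-\eta)^{-i}-1\big)^{p-1}\lambda^{(i-1)sp},\qquad0<\eta\le\tfrac12 .
\]
Since $2^{p-1}\lambda^{sp}<1$, dominated convergence shows that $\Sigma(\eta)\to0$ as $\eta\to0$. Fix $\eta\in(0,\eta_o]$ such that
\begin{equation}\label{eta}
C_2\Sigma(\eta)\le\frac\tau2,\qquad C_2:=(1+2^p)\int_{\RR^n\setminus B_1}\frac{dy}{|y|^{n+sp}} .
\end{equation}

\medskip\noindent\textbf{Step 2: Nested cylinders.}
We construct intervals $[0,1]=J_0\supset J_1\supset\cdots$. Write
\[
\omega_j:=|J_j|,\quad E_j:=|\beta(J_j)|,\quad R_j:=\lambda^j,\quad S_j:=\theta(J_j)R_j^{sp},\quad Q_j:=B_{R_j}\times(-S_j,0).
\]
The construction will ensure that $u\in J_j$ a.e.\ in $Q_j$. At each step, either $J_{j+1}=J_j$, or $J_{j+1}$ is obtained by removing a fraction $\eta$ of $J_j$ at one end. In either case $J_{j+1}$ contains one of the two halves of $J_j$, so $(1+H)^{-1}\le\theta(J_{j+1})/\theta(J_j)\le2^{p-1}$. By \eqref{lambda},
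\begin{equation}\label{Sj}
\lambda^{\frac{5sp}4}\le\frac{S_{j+1}}{S_j}\le\lambda^{\frac{3sp}4},\qquad Q_{j+1}\subset B_{R_j/4}\times\big(-\tfrac12\delta4^{-sp}S_j,0\big)\subset Q_j .
\end{equation}
Suppose that $J_0,\dots,J_j$ have been constructed. Call $j$ \emph{good} if
\begin{equation}\label{good}
\int_{-S_j}^0\T(t)\,dt\le2^{-p-1}\tau E_j .
\end{equation}
If $j$ is not good, put $J_{j+1}:=J_j$.

If $j$ is good, we check the tail hypothesis of Proposition \ref{redosc}. Let $-S_j<t<0$. For $1\le i\le j$ and a.e.\ $y\in B_{R_{j-i}}\setminus B_{R_{j-i+1}}$ we have $u(y,t)\in J_{j-i}$, and hence
\[
\dist(u(y,t),J_j)\le\omega_{j-i}-\omega_j\le\big((1-\eta)^{-i}-1\big)\omega_j .
\]
For $|y|\ge1$ we have, in the same way,
\[
\dist(u(y,t),J_j)\le\dist(u(y,t),J_0)+\big((1-\eta)^{-j}-1\big)\omega_j .
\]
Since $R_{j-i+1}^{-sp}=\lambda^{(i-1)sp}R_j^{-sp}$ and $1\le\lambda^{(j-1)sp}R_j^{-sp}$, summing these contributions gives
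\[
\T_{J_j}(0,R_j,t)\le2^p\,\T(t)+C_2\Sigma(\eta)\,\omega_j^{p-1}R_j^{-sp}.
\]
Integrate over $(-S_j,0)$ and use $S_j\omega_j^{p-1}R_j^{-sp}=E_j$. By \eqref{eta} and \eqref{good}, the result is at most $\tau E_j$. So Proposition \ref{redosc} provides $J_{j+1}$ with $\omega_{j+1}=(1-\eta)\omega_j$, and $u\in J_{j+1}$ a.e.\ in $Q_{j+1}$ by \eqref{Sj}.

\medskip\noindent\textbf{Step 3: The oscillation estimate.}
Given $\varrho\in(0,1]$, let $m\ge0$ be the integer with $\lambda^{5(m+1)/4}<\varrho\le\lambda^{5m/4}$. By \eqref{Sj} and $S_0=1$, we have $Q^1_\varrho(0,0)\subset Q_m$. The oscillation of $\beta(u)$ on this cylinder is therefore at most $E_m$. Put $m_o:=\lceil\frac56(m+1)\rceil$.

Suppose that some $j$ with $m_o\le j<m$ is not good. Then $S_j\le\lambda^{\frac58(m+1)sp}\le\varrho^{sp/2}$, and so
\[
E_m\le E_j\le\frac{2^{p+1}}\tau\int_{-\varrho^{sp/2}}^0\T(t)\,dt .
\]
Otherwise $\omega_m\le(1-\eta)^{m-m_o}\le4(1-\eta)^{(m+1)/6}$, because $m-m_o\ge\frac{m+1}6-2$. Write $1-\eta=\lambda^{\alpha_o}$, where $0<\alpha_o\le\frac12$. Then $\omega_m\le4\varrho^{2\alpha_o/15}$, and \eqref{doubling} gives
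\[
E_m\le C_H\omega_m^\kappa\le4C_H\varrho^{\alpha},\qquad\alpha:=\tfrac2{15}\kappa\alpha_o .
\]
This proves \eqref{estbeta}.

\medskip\noindent\textbf{Step 4: Continuity.}
We return to the original variables. By \eqref{doubling}, on any set where $u\in J$ a.e.,
\begin{equation}\label{oscu}
\essosc u\le|J|\left(\frac{C_H\essosc\beta(u)}{|\beta(J)|}\right)^\kappa .
\end{equation}
Let $\mathcal K\subset\Omega\times I$ be compact. By local boundedness, we can choose a compact neighbourhood $\mathcal K'$ of $\mathcal K$, an interval $J=[-M,M]$ and a radius $R$ such that, for all $z_o\in\mathcal K'$, the cylinders $Q_R^{\theta(J)}(z_o)$ lie in a fixed compact subset of $\Omega\times I$ on which $u\in J$ a.e. For these $z_o$, $\T_J(x_o,R,t)$ is bounded by a fixed multiple of $\overline\T(t)$.

By \eqref{estbeta}, \eqref{oscu} and the absolute continuity of $\int\overline\T\,dt$, the oscillation of $u$ on $Q_\varrho^{\theta(J)}(z_o)$ tends to zero with $\varrho$, uniformly for $z_o\in\mathcal K'$. If $\overline\T\in L^r_\loc$ with $r>1$, H\"older's inequality bounds the integral in \eqref{estbeta} by a multiple of $\varrho^{\frac{sp}2(1-\frac1r)}$, so the decay is a power of $\varrho$.

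Any two nearby points $(x,t),(x',t')\in\mathcal K$ lie in one of these open cylinders, with $\varrho$ comparable to $|x-x'|+|t-t'|^{1/(sp)}$. Hence $u$ is uniformly continuous, respectively H\"older continuous, on its Lebesgue points in $\mathcal K$. \qed

\subsection{Proof of Theorem \ref{thmpower} and Corollary \ref{liouville}}

By Lemma \ref{lemqs}(b), Theorem \ref{thmbeta} applies to $\beta(a)=|a|^{q-2}a$. For $J=[-M,M]$ we have $|\beta(J)|=2M^{q-1}$, $\theta(J)=2^{2-p}M^{q-p}$ and $\dist(u,J)\le|u|$. For $a,a'\in J$,
\[
|a-a'|\le C(q)\,M\left(\frac{|\beta(a)-\beta(a')|}{M^{q-1}}\right)^{\min\{1,\frac1{q-1}\}} .
\]
So \eqref{estpower} follows from \eqref{estbeta}. If $\mathrm{Tail}_\infty(u;Q_R^\theta(z_o))\le M$, then the second term in the bracket in \eqref{estpower} is at most $2^{2-p}(\varrho/R)^{sp/2}$. This proves Theorem \ref{thmpower}.

For Corollary \ref{liouville}, choose $J$ containing all the values of $u$, so that $\T_J\equiv0$. In \eqref{estbeta}, let first $R\to\infty$ and then $\varrho\to\infty$. \qed

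\section{Sharpness of the hypotheses}

We prove Theorem \ref{thmsharp} using solutions that are locally constant in space. That integrable tails do not give H\"older continuity is known for linear equations, see \cite{KW}.

Let $L>2$, and define $K(x,y):=K(y,x):=|y|^{-n-sp}$ when $|x|<1$ and $|y|\ge L$. For all other pairs let $K(x,y):=|x-y|^{-n-sp}$. Since $\Lambda>1$, we can fix $L$ so large that \eqref{kernel} holds. Put $c_L:=\int_{|y|\ge L}|y|^{-n-sp}dy$.

Given a locally absolutely continuous $\psi:\RR\to\RR$, define
\[
U:=\beta^{-1}(\psi),\qquad V:=U+\phi_p^{-1}\Big(\frac{\psi'}{c_L}\Big),\qquad
u_\psi(x,t):=\begin{cases}U(t),&|x|<L,\\ V(t),&|x|\ge L.\end{cases}
\]
Then $|V|^{p-1}\in L^1_\loc(\RR)$. For $\varphi$ supported in $B_1\times\RR$,
\[
\mcE_t(u_\psi,\varphi)=c_L\,\phi_p(U-V)\int\varphi\,dx=-\psi'(t)\int\varphi\,dx .
\]
So $u_\psi$ is a locally bounded weak solution of \eqref{betaeq} in $B_1\times\RR$.

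\begin{proof}[Proof of Theorem \ref{thmsharp}]
(a) Take $\psi(t)=0$ for $t\le0$, $\psi(t)=1/\log(e/t)$ for $0<t\le1$, and $\psi(t)=1$ for $t\ge1$. This function is absolutely continuous, but not H\"older continuous at $t=0$. Since $\beta$ is locally H\"older continuous by \eqref{doubling}, $U$ is not H\"older continuous at $t=0$ either.

(b) If $\beta$ is quasisymmetric, then \eqref{scaleinv} follows from \eqref{estbeta} and \eqref{oscu}, because $\T_J\equiv0$.

Conversely, assume \eqref{scaleinv}. Let $a\in\RR$, $h>0$ and $J:=[a-h,a+h]$, and put
\[
t_*:=\frac{\beta(a)-\beta(a-h)}{c_Lh^{p-1}},\qquad\psi(t):=\beta(a-h)+c_Lh^{p-1}(t+t_*)_+ .
\]
On $(-t_*,0)$, $U$ increases from $a-h$ to $a$ and $V=U+h$. For $t<-t_*$ we have $U=V=a-h$. Thus $u_\psi$ takes values in $J$ for $t<0$.

If $t_*\le\theta(J)$, we apply \eqref{scaleinv} with $\varrho^{sp}=t_*/\theta(J)$ and obtain $h\le2Ch\varrho^\alpha$. So in every case
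\[
\frac{2^{p-1}}{c_L}\cdot\frac{\beta(a)-\beta(a-h)}{\beta(a+h)-\beta(a-h)}=\frac{t_*}{\theta(J)}\ge\min\big\{1,(2C)^{-sp/\alpha}\big\}.
\]
The hypothesis \eqref{scaleinv} is unchanged when $u$ and $\beta$ are replaced by $-u$ and $-\beta(-\,\cdot\,)$. Hence the same bound holds with $\beta(a+h)-\beta(a)$ in the numerator. The two bounds together give \eqref{qs}, with $H$ independent of $a$ and $h$.
\end{proof}

\end{document}
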